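\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}
\usepackage[left=2.4cm, right=2.4cm, top=2.4cm, bottom=3.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ASL}{\mathrm{ASL}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcX}{\mathcal{X}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Lattices attached to roots of cubic congruences]{An elementary proof of the equidistribution of lattices attached to roots of cubic congruences}
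\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  This note gives a short, self-contained proof of Welsh's theorem on the points where a translated closed diagonal orbit in $\SL(3,\ZZ)\backslash\SL(3,\RR)$ meets the orbit of a maximal parabolic subgroup.
  Each such point has a coordinate in a compact torus and a coordinate in the space of affine lattices, the latter built from two roots of a cubic congruence, and the theorem says that the two are jointly equidistributed.
  We prove it by counting matrices in $\SL(3,\ZZ)$ according to a $2\times 2$ corner.
  No ergodic theory, spectral theory or Weil bound is used.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Write $G$ for $\SL(3,\RR)$, $\Gamma$ for $\SL(3,\ZZ)$, and $A$ for the group of diagonal matrices in $G$ with positive entries, and put
\begin{equation}
  a(t)=\begin{pmatrix} \ee^{-2t}&0&0\\ 0&\ee^{t}&0\\ 0&0&\ee^{t}\end{pmatrix},
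  \qquad
  P_0=\left\{\begin{pmatrix} 1&*&*\\ 0&*&*\\ 0&*&*\end{pmatrix}\in G\right\}.
\end{equation}
A totally real cubic ring $\ZZ[\alpha]$ and an ideal $I_l$ have basis matrices $g_0,g_l\in G$.
Welsh \cite{Welsh} showed that the points of
\begin{equation}
  \label{eq:intersection}
  \Gamma g_l A g_0^{-1}\cap\bigcup_{t\leq T}\Gamma P_0a(t)
\end{equation}
encode pairs of roots of cubic congruences, and that their $A$- and $P_0$-coordinates equidistribute jointly as $T\to\infty$.
The second statement is theorem \ref{theorem:equidistribution} below, and our purpose is to prove it more simply.

The proof in \cite{Welsh} starts from the equidistribution of expanding horospheres \cite[Section~5]{MS}, a consequence of mixing.
This is transferred to translates of the closed $A$-orbit and then applied to a truncated and thickened surface of section.
A non-divergence estimate is needed to remove the truncation.

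Here we index the points (\ref{eq:intersection}) by primitive vectors and unfold the sum over these into a sum over $\Gamma$.
The lower right $2\times2$ corner of a matrix in $\Gamma$ is an almost unconstrained point of $\ZZ^4$, so the sum over corners is a Riemann sum with a simple weight.
For a given corner, the remaining entries satisfy one congruence, which leads to a Kloosterman sum.
Kloosterman's original estimate is enough, and we include its proof.
Finally, the main term accounts for all of the primitive vectors, so nothing has to be estimated in the cusp.

\subsection{Background on Farey points}
\label{sec:background}

\subsubsection{The $\SL(2)$ case}

The matrices in $\SL(2,\ZZ)$ with a given entry $q$ produce the points $(u/q,\bar u/q)$ in the torus, where $u\bar u\equiv1\bmod q$.
Their Weyl sums are Kloosterman sums, and this gives the equidistribution of Farey fractions on expanding horocycles, see \cite[Section~2.1]{EMSS}.
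Roots of quadratic congruences have been studied both by reduction to such fractions, as in Hooley \cite{Hooley}, and dynamically, as in Marklof and Welsh \cite{MW}.
The argument of \cite{Welsh} belongs to the second tradition and ours to the first.

\subsubsection{The $\SL(3)$ case}

We pass through proposition \ref{prop:farey}, which is a form of Marklof's equidistribution theorem for two-dimensional Farey points \cite[Sections~3 and~4]{Marklof}.
Marklof's proof also proceeds by thickening and horospheres, so quoting his theorem would only move the work elsewhere, and we prove the proposition from scratch.
Stronger results, for a single denominator, were obtained by Einsiedler, Mozes, Shah and Shapira \cite{EMSS} using measure classification, and by Lee and Marklof \cite{LM} and El-Baz, Lee and Str\"ombergsson \cite{ELS} using Kloosterman sums together with spectral bounds for Hecke operators.

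Our count is closest to \cite{LM} and to the work of Linnik and Skubenko \cite{LS}, refined by Ustinov \cite{Ustinov}, which reduces a $3\times3$ determinant equation to $2\times2$ ones.
The saving is that we never fix the determinant of the $2\times2$ matrix, so that ordinary lattice point counting takes the place of the equidistribution of Hecke points.
Counting lattices through their bases in this way is in the spirit of Schmidt \cite{Schmidt}.

\subsection{Results}
\label{sec:results}

The hypotheses are those of \cite{Welsh}.
Let $F(X)=X^3+a_1X^2+a_2X+a_3\in\ZZ[X]$ be irreducible with three real roots, let $\alpha$ be a root, and suppose that $\ZZ[\alpha]$ is the ring of integers of $\QQ(\alpha)$.
The real embeddings make $\QQ(\alpha)$ a subring of $\RR^3$, and the norm $N(\xi)$ is the product of the coordinates of $\xi$.
Fix a representative $I_l$ of a narrow ideal class, with $\ZZ$-basis $\beta_1,\beta_2,\beta_3$.
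Let $b_0$ be the matrix with rows $\alpha^2,\alpha,1$ and $b_l$ the matrix with rows $\beta_1,\beta_2,\beta_3$, the embeddings and the basis being ordered so that both determinants are positive.
Then $g_0$ and $g_l$ are the scalar multiples of $b_0$ and $b_l$ lying in $G$.

For $\xi\in\RR_{>0}^3$ put $\tilde a(\xi)=N(\xi)^{-1/3}\diag(\xi)\in A$.
An element of $A$ lies in $A_l=g_l^{-1}\Gamma g_l\cap A$ exactly when multiplication by its diagonal maps $I_l$ onto itself.
So $A_l=\tilde a(\mcU^+)$, where $\mcU^+$ is the group of totally positive units, and $A_l\backslash A$ is compact by Dirichlet's unit theorem.
Let $\dd a$ be its Haar probability measure, and let $\nu$ be the $P_0$-invariant probability measure on
\begin{equation}
  \mcX=\Gamma\backslash\Gamma P_0\cong(\Gamma\cap P_0)\backslash P_0\cong\ASL(2,\ZZ)\backslash\ASL(2,\RR).
\end{equation}
The coordinates of the points (\ref{eq:intersection}) form the set
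\begin{equation}
  \mcI(T)=\{(A_la,\Gamma p)\in (A_l\backslash A)\times\mcX:\ \Gamma g_lag_0^{-1}=\Gamma pa(t)\text{ for some }t\leq T\}.
\end{equation}
The first theorem, a part of \cite[Theorem~1.1]{Welsh}, describes this set.
We call $\xi\in I_l^{-1}$ primitive if it is a primitive vector of the lattice $I_l^{-1}$.

\begin{theorem}
  \label{theorem:points}
  The points of (\ref{eq:intersection}), and likewise the elements of $\mcI(T)$, are in bijection with the $\mcU^+$-orbits of primitive, totally positive $\xi\in I_l^{-1}$ with $N(\xi I_l)\leq\ee^{6T}$.
  The coordinates belonging to $\xi$ are $A_l\tilde a(\xi)$ and
  \begin{equation}
    \label{eq:rootpoint}
    \Gamma
    \begin{pmatrix} 1&\frac{\mu_1+a_1}{m_1}&\frac{\lambda}{m_1m_2}\\ 0&1&-\frac{\mu_2}{m_2}\\ 0&0&1\end{pmatrix}
    \begin{pmatrix} 1&0&0\\ 0&m_2^{-1/2}&0\\ 0&0&m_2^{1/2}\end{pmatrix},
  \end{equation}
  where $\alpha^2+(\mu_1+a_1)\alpha+\lambda$, $m_1(\alpha-\mu_2)$, $m_1m_2$ is a $\ZZ$-basis of $\xi I_l$ and $F(\mu_j)\equiv0\bmod m_j$.
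\end{theorem}

The main theorem is \cite[Theorem~1.2]{Welsh}.

\begin{theorem}
  \label{theorem:equidistribution}
  For each $l$ and each bounded continuous function $f$ on $(A_l\backslash A)\times\mcX$,
  \begin{equation}
    \lim_{T\to\infty}\frac1{\#\mcI(T)}\sum_{(a,x)\in\mcI(T)}f(a,x)=\int_{A_l\backslash A}\int_{\mcX}f(a,x)\dd\nu(x)\dd a.
  \end{equation}
\end{theorem}

In \cite{Welsh} the cutoff is written with $N(\xi)$ in place of $N(\xi I_l)=m_1^2m_2$, which only shifts $T$ by a constant.
That paper also determines which tuples $(m_j,\mu_j,\lambda)$ occur in (\ref{eq:rootpoint}).
This has no bearing on theorem \ref{theorem:equidistribution}, and we do not use it.

\section{Proof of theorem \ref{theorem:points}}
\label{sec:points}

For $\xi\in\RR^3$ let $M(\xi)=b_l\diag(\xi)b_0^{-1}$.
Its rows are the coordinates of the $\xi\beta_i$ in the basis $\alpha^2,\alpha,1$.
Let $\bm v(\xi)$ be its first column and $n(\xi)=N(I_l)N(\xi)$ its determinant.
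The following is essentially Euler's description of the dual of $\ZZ[\alpha]$; compare \cite[Lemma~13]{WelshParam}.

\begin{lemma}
  \label{lemma:column}
  The map $\xi\mapsto\bm v(\xi)$ is a linear isomorphism of $\RR^3$ taking $I_l^{-1}$ onto $\ZZ^3$.
\end{lemma}

\begin{proof}
  For $\eta=c_2\alpha^2+c_1\alpha+c_0$ with $c_i\in\RR$, put $\ell(\eta)=c_2$.
  Then $\ell(\alpha\eta)=c_1-a_1c_2$ and $\ell(\alpha^2\eta)=c_0-a_1c_1+(a_1^2-a_2)c_2$, so $\ell(\eta\ZZ[\alpha])\subset\ZZ$ if and only if $\eta\in\ZZ[\alpha]$.
  Now $\bm v(\xi)\in\ZZ^3$ means that $\ell(\xi I_l)\subset\ZZ$.
  As $I_l$ is an ideal, this is equivalent to $\xi I_l\subset\ZZ[\alpha]$, that is, to $\xi\in I_l^{-1}$.
  In particular the kernel of $\bm v$ is discrete, hence zero.
\end{proof}

\begin{proof}[Proof of theorem \ref{theorem:points}]
  The equations $a=\tilde a(\xi)$ and $\ee^{6t}=n(\xi)$ define a bijection between pairs $(a,t)\in A\times\RR$ and points $\xi\in\RR^3_{>0}$.
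  Since $g_lag_0^{-1}=n(\xi)^{-1/3}M(\xi)$, we have
  \begin{equation}
    \label{eq:hdef}
    g_lag_0^{-1}a(-t)=M(\xi)\diag\big(1,n(\xi)^{-1/2},n(\xi)^{-1/2}\big)=:h(\xi).
  \end{equation}
  A matrix in $G$ lies in $\Gamma P_0$ exactly when its first column is a primitive integer vector.
  The first column of $h(\xi)$ is $\bm v(\xi)$, so $(a,t)$ gives an intersection exactly when $\xi$ is a primitive element of $I_l^{-1}$, and the coordinates are then $(A_l\tilde a(\xi),\Gamma h(\xi))$.
  A ray contains at most one primitive vector, so $a$ determines $\xi$, and $A_la$ determines $\mcU^+\xi$.
  This proves the bijection.

  To compute $\Gamma h(\xi)$, choose $\gamma\in\Gamma$ with $\gamma M(\xi)$ upper triangular with positive diagonal.
  Its rows give a basis of the ideal $J=\xi I_l$ of the form $\alpha^2+(\mu_1+a_1)\alpha+\lambda$, $m_1\alpha+c$, $m$.
  Since $m\alpha\in J$, we have $m\alpha=m_2(m_1\alpha+c)+\mu_2m$ with integers $m_2,\mu_2$, whence $m=m_1m_2$ and $c=-\mu_2m_1$.
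  So $n(\xi)=m_1^2m_2$, and $\gamma h(\xi)$ is the product in (\ref{eq:rootpoint}).
  As $\alpha-\mu_2$ divides $F(\mu_2)$, we have $m_1F(\mu_2)\in J\cap\ZZ=m_1m_2\ZZ$.
  The polynomial $(X-\mu_1)(X^2+(\mu_1+a_1)X+\lambda)-F(X)$ has degree at most one and its value at $\alpha$ lies in $J$, so $m_1$ divides its coefficients.
  Putting $X=\mu_1$ gives $m_1\mid F(\mu_1)$.
\end{proof}

\section{Proof of theorem \ref{theorem:equidistribution}}
\label{sec:equidistribution}

Throughout, $R=\ee^{2T}$, $L=\ee^{T}$ and $e(x)=\ee^{2\pi\mathrm{i}x}$, and $\varphi$ is Euler's function.

\subsection{The number of intersections}
\label{sec:number}

Choose a half-open fundamental parallelogram for the lattice $A_l$ in $A\cong\RR^2$, and let $\mcD$ be the set of $\xi\in\RR_{>0}^3$ with $\tilde a(\xi)$ in this parallelogram and $n(\xi)\leq1$.
It is bounded and its boundary has measure zero.
By section \ref{sec:points}, the elements of $\mcI(T)$ are listed without repetition by
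\begin{equation}
  \label{eq:list}
  (A_l\tilde a(\xi),\Gamma h(\xi)),\qquad \xi\in\Xi(T):=\{\xi\in I_l^{-1}\cap R\mcD\text{ primitive}\}.
\end{equation}
We normalize Lebesgue measure $\dd\xi$ so that $I_l^{-1}$ has covolume one.
The action of $A$ on $\RR^3$ preserves both $\dd\xi$ and $n(\xi)$, so $\xi\mapsto A_l\tilde a(\xi)$ carries Lebesgue measure on $\mcD$ to $\vol(\mcD)\dd a$.
By M\"obius inversion and dominated convergence,
\begin{equation}
  \label{eq:total}
  \frac{\#\Xi(T)}{R^3}=\sum_{d\geq1}\frac{\mu(d)}{d^3}\,\frac{\#(I_l^{-1}\cap(R/d)\mcD)}{(R/d)^3}\longrightarrow\frac{\vol(\mcD)}{\zeta(3)}.
\end{equation}

\subsection{Matrices with a given corner}
\label{sec:corner}

Let $S(j,k;q)=\sum_u e((ju+k\bar u)/q)$, where $u$ runs over the units modulo $q$.
The next lemma and the method of its proof are Kloosterman's \cite{Kloosterman}.

\begin{lemma}
  \label{lemma:kloosterman}
  If $d=\gcd(j,k,q)$, then $S(j,k;q)\ll_\epsilon q^{3/4+\epsilon}d^{1/4}$.
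\end{lemma}

\begin{proof}
  As $w$ runs over the units, $(jw,k\bar w)$ takes $\varphi(q/d)$ values modulo $q$, all giving the same sum.
  Hence, by orthogonality,
  \begin{equation}
    \varphi(q/d)\,|S(j,k;q)|^4\leq\sum_{j',k'\bmod q}|S(j',k';q)|^4=q^2W,
  \end{equation}
  where $W$ counts quadruples of units with $u_1+u_2\equiv u_3+u_4$ and $\bar u_1+\bar u_2\equiv\bar u_3+\bar u_4$.
  These congruences give $(u_1+u_2)(u_1u_2-u_3u_4)\equiv0$, or, on eliminating $u_4$,
  \begin{equation}
    (u_1+u_2)(u_1-u_3)(u_2-u_3)\equiv0\bmod q.
  \end{equation}
  So the three factors are divisible by $d_1$, $d_2$, $d_3$ respectively, for some factorization $q=d_1d_2d_3$.
  Each factorization allows $q^2$ triples of factors modulo $q$.
  A triple determines $2u_1$, and so comes from at most two quadruples.
  The divisor bound now gives $W\ll q^{2+\epsilon}$, and $\varphi(q/d)\gg q^{1-\epsilon}/d$ finishes the proof.
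\end{proof}

We write elements of $\Gamma$ in block form,
\begin{equation}
  \label{eq:block}
  \gamma=\begin{pmatrix}c&\bm y\\ \bm z&B\end{pmatrix},
\end{equation}
with $B$ of size $2\times2$.
For an integer matrix $B$ with $q=\det B>0$, let $E_B\subset\RR^4$ be the set of points $(\bm yB^{-1},B^{-1}\bm z)$ arising from the $\gamma\in\Gamma$ with corner $B$.
Put $\rho(B)=\varphi(q)/q$ if the entries of $B$ have no common factor, and $\rho(B)=0$ otherwise.

\begin{lemma}
  \label{lemma:corner}
  Each point of $E_B$ arises from exactly one $\gamma$.
  The set $E_B$ is a union of $\rho(B)\det B$ cosets of $\ZZ^4$, and for each nontrivial character $\chi$ of $\TT^4=\RR^4/\ZZ^4$,
  \begin{equation}
    \label{eq:weyl}
    \sum_{\eta\in E_B/\ZZ^4}\chi(\eta)\ll_{\chi,\epsilon}\|B\|^{7/4+\epsilon}.
  \end{equation}
\end{lemma}

\begin{proof}
  Let $B^*=qB^{-1}$ be the adjugate, so that $\det\gamma=cq-\bm yB^*\bm z$.
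  Integer vectors $\bm y,\bm z$ therefore occur in (\ref{eq:block}) if and only if
  \begin{equation}
    \label{eq:congruence}
    \bm yB^*\bm z\equiv-1\bmod q,
  \end{equation}
  and they determine $c$.
  This condition is unchanged when $\bm yB^{-1}$ or $B^{-1}\bm z$ is shifted by an integer vector, and it cannot hold if the entries of $B$ have a common factor.

  If they have none, $B^*$ has Smith normal form $\diag(1,q)$, so $B^*\equiv\bm s\bm t\bmod q$ for a primitive column $\bm s$ and a primitive row $\bm t$.
  Then (\ref{eq:congruence}) reads $(\bm y\bm s)(\bm t\bm z)\equiv-1$, and $\bm y\bm s$ and $u=\bm t\bm z$ independently take all integer values.
  Thus $E_B/\ZZ^4$ consists of the $\varphi(q)$ distinct points $(-\bar u\bm t/q,\,u\bm s/q)$, with $u$ a unit modulo $q$.

  For $\chi(\bm x,\bm\theta)=e(\bm x\bm k+\bm j\bm\theta)$, the sum in (\ref{eq:weyl}) is $S(\bm j\bm s,-\bm t\bm k;q)$.
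  The number $d=\gcd(\bm j\bm s,\bm t\bm k,q)$ divides the vectors $\bm jB^*$ and $B^*\bm k$, which are not both zero, so $d\ll_\chi\|B\|$.
  Since $q\ll\|B\|^2$, lemma \ref{lemma:kloosterman} gives (\ref{eq:weyl}).
\end{proof}

Next we sum over the corners.
Sums over $B$ run over integer matrices in $\GL^+(2,\RR)$, the group of matrices of positive determinant, and $\dd B$ is Lebesgue measure on the four entries.

\begin{lemma}
  \label{lemma:density}
  For $\psi\in C_c(\GL^+(2,\RR))$,
  \begin{equation}
    \lim_{L\to\infty}\frac1{L^4}\sum_B\rho(B)\psi(B/L)=\frac1{\zeta(2)\zeta(3)}\int\psi(B)\dd B.
  \end{equation}
\end{lemma}

\begin{proof}
  We have $\rho=\prod_p\rho_p$, where $\rho_p(B)$ is $1$, $1-1/p$ or $0$ according as $B$ has rank $2$, $1$ or $0$ modulo the prime $p$.
  Equivalently, $\rho_p(B)$ is the proportion of columns $\bm z\bmod p$ for which the $2\times3$ matrix $(\bm z\ B)$ has rank $2$.
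  Its mean over $B\bmod p$ is therefore $(1-p^{-3})(1-p^{-2})$.
  If $\rho$ is replaced by the periodic function $\prod_{p\leq Y}\rho_p$, Riemann sums in each residue class give the limit $\prod_{p\leq Y}(1-p^{-3})(1-p^{-2})\int\psi$.

  The replacement changes $\rho(B)$ by at most $\sum_{p>Y}(1-\rho_p(B))$.
  The $B$ with $\psi(B/L)\neq0$ have entries bounded by some $H\asymp L$.
  For $p\leq H$ they are covered by $O(H^4/p^4)$ complete residue systems, so the sum of $1-\rho_p(B)$ over them is $O(H^4/p^2)$.
  At most two primes $p>H$ divide $\det B\leq2H^2$, and none divides $B$, so these primes contribute at most $2/H$ for each $B$.
  After division by $L^4$ the total error is $O(1/Y+1/L)$.
  Let $L\to\infty$ and then $Y\to\infty$.
\end{proof}

\subsection{Equidistribution of Farey points}
\label{sec:farey}

Let $V$ be the set of columns $\bm v=\binom q{\bm r}\in\RR^3$ with first entry $q\neq0$, and $V^+$ the part where $q>0$.
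With $\iota=\diag(-1,-1,1)\in\Gamma$, define
\begin{equation}
  \sigma(\bm v)=\begin{pmatrix}q&0\\ \bm r&q^{-1/2}1_2\end{pmatrix}\quad(q>0),
  \qquad\sigma(\bm v)=\iota\,\sigma(\iota\bm v)\quad(q<0).
\end{equation}
Then $\sigma(\bm v)\in G$ has first column $\bm v$, so $\Gamma\sigma(\bm v)\in\mcX$ for primitive $\bm v\in\ZZ^3\cap V$.

\begin{proposition}
  \label{prop:farey}
  For $f\in C_c(V\times\mcX)$,
  \begin{equation}
    \label{eq:farey}
    \lim_{R\to\infty}\frac1{R^3}\sum_{\substack{\bm v\in\ZZ^3\cap V\\ \mathrm{primitive}}}f(\bm v/R,\Gamma\sigma(\bm v))
    =\frac1{\zeta(3)}\int_V\int_{\mcX}f\dd\nu\dd\bm v.
  \end{equation}
\end{proposition}

\begin{proof}
  By the symmetry $\bm v\mapsto\iota\bm v$ we may assume that $f$ is supported in $V^+\times\mcX$.
  Using a partition of unity, write $f(\bm v,\Gamma p)=\sum_{\delta\in\Gamma\cap P_0}\Phi(\bm v,\delta p)$ with $\Phi\in C_c(V^+\times P_0)$.
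  On $V^+\times P_0$ we take the global coordinates $(B,\bm x,\bm\theta)\in\GL^+(2,\RR)\times\RR^4$ given by
  \begin{equation}
    \bm v=q\begin{pmatrix}1\\-\bm\theta\end{pmatrix},\qquad
    p=\begin{pmatrix}1&\bm xg\\0&g\end{pmatrix},\qquad\text{where } q=\det B,\quad g=q^{-1/2}B.
  \end{equation}
  Let $\Psi\in C_c(\GL^+(2,\RR)\times\TT^4)$ be the sum of $\Phi$ over the integer translates of $(\bm x,\bm\theta)$.

  The $\gamma\in\Gamma$ for which $\gamma^{-1}$ has a given primitive first column $\bm v$ form one coset $(\Gamma\cap P_0)\gamma$.
  In the notation (\ref{eq:block}) the first entry of $\bm v$ is $q=\det B$, and when it is positive,
  \begin{equation}
    \bm v=q\begin{pmatrix}1\\-B^{-1}\bm z\end{pmatrix},\qquad
    \gamma\sigma(\bm v)=\begin{pmatrix}1&q^{-1/2}\bm y\\0&q^{-1/2}B\end{pmatrix}.
  \end{equation}
  So $(\bm v/R,\gamma\sigma(\bm v))$ has coordinates $(B/L,\bm yB^{-1},B^{-1}\bm z)$, and the normalized sum in (\ref{eq:farey}) equals the left side of
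  \begin{equation}
    \label{eq:count}
    \frac1{L^6}\sum_B\sum_{\eta\in E_B/\ZZ^4}\Psi(B/L,\eta)\longrightarrow\frac1{\zeta(2)\zeta(3)}\int\!\!\int_{\TT^4}\Psi(B,\eta)\det B\dd\eta\dd B.
  \end{equation}

  To prove (\ref{eq:count}), note that $O(L^4)$ matrices $B$ contribute, each with $O(L^2)$ points $\eta$.
  The Fej\'er means of $\Psi$ in $\eta$ converge uniformly and do not enlarge the support in $B$, so it suffices to treat $\Psi(B,\eta)=\psi(B)\chi(\eta)$ with $\psi\in C_c(\GL^+(2,\RR))$ and $\chi$ a character.
  For $\chi\neq1$ the left side is $O(L^{-1/4+\epsilon})$ by (\ref{eq:weyl}).
  For $\chi=1$ it is $L^{-4}\sum_B\rho(B)\det(B/L)\psi(B/L)$, and lemma \ref{lemma:density} applies.

  It remains to identify the limit.
  Let $\dd g$ be the Haar measure giving $\SL(2,\ZZ)\backslash\SL(2,\RR)$ volume one, so that $\dd p=\dd\bm x\dd g$ induces $\nu$.
  By invariance and homogeneity, $\dd B=Cq\dd q\dd g$, where $C/2$ is the volume of $\{0<\det B\leq1\}$ modulo $\SL(2,\ZZ)$.
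  This volume is classical.
  If the rows of $B$ are the complex numbers $\omega$ and $\tau\omega$, then $\det B=|\omega|^2\operatorname{Im}\tau$ and $\dd B=|\omega|^2\dd\omega\dd\tau$, with area measure in each variable.
  Integrating over $\omega$ modulo $\pm1$ gives $\frac\pi4(\operatorname{Im}\tau)^{-2}$, and integrating this over the modular fundamental domain gives $\frac\pi4\cdot\frac\pi3$.
  So $C=\zeta(2)$.
  Since $\dd\bm v=q^2\dd q\dd\bm\theta$, we obtain $\det B\dd B\dd\bm x\dd\bm\theta=\zeta(2)\dd\bm v\dd p$.
  The limit in (\ref{eq:count}) is therefore $\zeta(3)^{-1}\iint\Phi\dd p\dd\bm v$, which is the right side of (\ref{eq:farey}).
\end{proof}

\subsection{From Farey points to intersections}
\label{sec:transfer}

Let $\mcD'$ be the set of interior points $\xi$ of $\mcD$ with $\bm v(\xi)\in V$.
It is open and has full measure in $\mcD$.
On $\mcD\times\mcX$, let $\nu_T$ be the uniform probability measure on the points $(\xi/R,\Gamma h(\xi))$ with $\xi\in\Xi(T)$, and let $\nu_\infty$ be the probability measure $\vol(\mcD)^{-1}\dd\xi\dd\nu$.
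The factorization in the next proof is the LU decomposition that also appears in \cite{Welsh}.

\begin{lemma}
  \label{lemma:transfer}
  For $f\in C_c(\mcD'\times\mcX)$ we have $\nu_T(f)\to\nu_\infty(f)$.
\end{lemma}

\begin{proof}
  For $\xi\in\RR_{>0}^3$ with $\bm v(\xi)\in V$, the matrices $h(\xi)$ and $\sigma(\bm v(\xi))$ have the same first column.
  Hence $h(\xi)=\sigma(\bm v(\xi))\kappa(\xi)$, with $\kappa(\xi)\in P_0$ continuous in $\xi$.
  From the definitions, $h(R\xi)=h(\xi)a(-T)$ and $\sigma(R\bm v)=\sigma(\bm v)a(-T)$, so
  \begin{equation}
    \kappa(R\xi)=a(T)\kappa(\xi)a(-T).
  \end{equation}
  This conjugation fixes the diagonal blocks and multiplies the upper right block by $\ee^{-3T}$.
  So $\kappa(R\xi)$ converges, uniformly on compact subsets of $\mcD'$, to the block diagonal part $\kappa_\infty(\xi)$ of $\kappa(\xi)$.

  Put $f_\infty(\xi,x)=f(\xi,x\kappa_\infty(\xi))$, which again lies in $C_c(\mcD'\times\mcX)$.
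  By the uniform continuity of $f$,
  \begin{equation}
    f(\xi/R,\Gamma h(\xi))=f_\infty\big(\xi/R,\Gamma\sigma(\bm v(\xi))\big)+o(1)
  \end{equation}
  uniformly for $\xi\in\Xi(T)\cap R\mcD'$.
  We sum over $\xi$ and change variable to $\bm v(\xi)$ by lemma \ref{lemma:column}.
  Proposition \ref{prop:farey} and (\ref{eq:total}) then give $\nu_T(f)\to\nu_\infty(f_\infty)$.
  This equals $\nu_\infty(f)$ because $\nu$ is $P_0$-invariant.
\end{proof}

\subsection{Conservation of mass}
\label{sec:mass}

Since $\nu_T$ and $\nu_\infty$ both have mass one, lemma \ref{lemma:transfer} extends to every bounded continuous $f$ on $\mcD\times\mcX$.
Indeed, given $\epsilon>0$, choose $\phi\in C_c(\mcD'\times\mcX)$ with $0\leq\phi\leq1$ and $\nu_\infty(\phi)>1-\epsilon$.
Then
\begin{equation}
  |\nu_T(f)-\nu_\infty(f)|\leq|\nu_T(f\phi)-\nu_\infty(f\phi)|+\|f\|_\infty\big(2-\nu_T(\phi)-\nu_\infty(\phi)\big),
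\end{equation}
and by the lemma the right side is at most $2\epsilon\|f\|_\infty+o(1)$.

Now let $f$ be as in theorem \ref{theorem:equidistribution}, and apply this to the function $(\xi,x)\mapsto f(A_l\tilde a(\xi),x)$.
As $\tilde a(\xi/R)=\tilde a(\xi)$, its $\nu_T$-integral is the average of $f$ over $\mcI(T)$, by (\ref{eq:list}).
By section \ref{sec:number}, its $\nu_\infty$-integral is $\iint f\dd\nu\dd a$.
This proves theorem \ref{theorem:equidistribution}.
\qed

\end{document}
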